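\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\CM}{\mathrm{CM}}

\begin{document}
\title{Cusp forms and ampleness of determinant line bundles on the KSBA moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every $q\ge 2$ the determinant of the $q$-th Hodge bundle of a KSBA stable family is comparable to the sum of the CM line bundles of the strata that carry a cusp form of weight $q$.
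\end{abstract}
\tableofcontents

\section{Introduction}

The ground field is $\mathbb C$. A KSBA stable family $f:(X,\Delta)\to T$ has Hodge bundles and determinant line bundles
$$\sE_q=f_*\sO_X\big(q(K_{X/T}+\Delta)\big),\qquad \lambda_q=\det\sE_q .$$
The KSBA moduli space is projective because $\lambda_q$ is ample on it for sufficiently divisible $q$ (see \cite{Kol90,Fuj18,KP17}). Patakfalvi and Xu \cite{PX17} proved that the CM line bundle $\lambda_{\CM}$, which is the leading term of $\lambda_q$ as $q\to\infty$, is ample as well.

Less is known about an individual $\lambda_q$. Extending work of Esnault and Viehweg \cite{EV90}, Codogni, Patakfalvi and Tasin \cite[Theorem 1.1]{CPT25} showed that $\lambda_q$ is nef whenever $q\Delta$ is integral. For $q\ge2$ and $\sE_q\ne0$ they also showed that it is big for a family of maximal variation with a klt fiber, and ample if all fibers are klt and the moduli map is finite. They left open whether the klt assumptions are needed.

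In this note we treat arbitrary semi log canonical fibers. Call the irreducible components and the log canonical centers of a stable pair its \emph{strata}. A stratum $W$ is \emph{$q$-cuspidal} if some section of $q(K+\Delta)$ vanishes on all the strata strictly contained in $W$, but not on $W$. In a family each stratum has its own CM class $\lambda_{\CM}(W)$. It is defined after an alteration of the base that makes the family \emph{split} (Definition \ref{d-split}).

\begin{theorem}\label{t-main}
Let $f:(X,\Delta)\to T$ be a split KSBA stable family over a smooth projective variety, and let $q\ge2$ be an integer with $q\Delta$ integral. Put
$$\Lambda_q=\sum_W\lambda_{\CM}(W),$$
where $W$ runs through the $q$-cuspidal strata of the generic fiber. Then there is $c>0$ such that $\lambda_q-c\Lambda_q$ and $\Lambda_q-c\lambda_q$ are both pseudo-effective. In particular, $\lambda_q$ and $\Lambda_q$ have the same numerical dimension.
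\end{theorem}

Applied to the subvarieties of the moduli space, this gives a necessary and sufficient condition for the ampleness of $\lambda_q$. It also answers the question of \cite{CPT25}.

\begin{corollary}\label{c-ample}
Let $f:(X,\Delta)\to T$ be a KSBA stable family over a normal projective variety, with $q\ge2$ and $q\Delta$ integral.
\begin{enumerate}
\item If $f$ has maximal variation and all irreducible components of a general fiber are $q$-cuspidal, then $\lambda_q$ is big.
\item If the moduli map is finite and all irreducible components of all fibers are $q$-cuspidal, then $\lambda_q$ is ample.
\item For every $q\ge2$, both statements become false if cuspidality is replaced by $\sE_q\neq0$, even when the general fiber is a log smooth surface.
\end{enumerate}
\end{corollary}

A klt pair has a single stratum, which is $q$-cuspidal as soon as there is a nonzero section. So (1) and (2) contain the statements on $\lambda_q$ recalled above. By the duality between pseudo-effective divisors and movable curves, Theorem \ref{t-main} follows from the next result.

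\begin{theorem}\label{t-curve}
Let $f:(X,\Delta)\to T$ be a KSBA stable family over a smooth projective curve, with fiber class $F$. Put $K=K_{X/T}+\Delta$, and let $q\ge2$ with $q\Delta$ integral. For a stratum $W$ of $(X,\Delta)$ of dimension $w+1$ put
$$d(W)=K^{w+1}\cdot W,\qquad v(W)=K^w\cdot F\cdot W.$$
Then $\sE_q$ has a filtration whose graded pieces are the bundles of cusp forms $\sS_q(W)$, one for each stratum. There is $c>0$ such that every nonzero $\sS_q(W)$ satisfies
$$c\,\frac{(q-1)\,d(W)}{(w+1)\,v(W)}\ \le\ \mu_{\min}\big(\sS_q(W)\big)\ \le\ \mu_{\max}\big(\sS_q(W)\big)\ \le\ \frac{q\,d(W)}{v(W)}.$$
Moreover, for a stable family over a normal projective base of any dimension, one constant $c$ works for all curves that meet a suitable dense open subset of the base.
\end{theorem}

The filtration imitates the decomposition of modular forms according to the boundary components of a Baily--Borel compactification. It rests on the quasi-log vanishing theorem of Ambro and Fujino \cite{Amb03,Fuj14,Fuj17}. We study each graded piece on Koll\'ar's source of the stratum \cite{Kol13}. There we perturb the boundary in the manner of Viehweg \cite{Vie95}; for klt fibers this perturbation is also the basis of \cite{EV90,KP17,CPT25}.

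The scope of these results is limited. They describe $\lambda_q$ numerically in terms of CM classes, and they use the main theorem of \cite{PX17}. We do not know whether $\lambda_q$ is semiample. Our constants depend on the family, so they do not settle the larger problem of a uniform lower bound for the volumes of foliations, recalled in \cite{CPT25}.

\section{Preliminary}

\subsection{Notation and Conventions}

Our terminology for pairs is that of \cite{KM98,Kol13}. For a nonzero vector bundle on a smooth projective curve, $\mu_{\min}$ and $\mu_{\max}$ are the smallest and the largest Harder--Narasimhan slopes. The bundle is nef exactly when $\mu_{\min}\ge0$, and ample exactly when $\mu_{\min}>0$. Closed subsets carry the reduced structure, and $\sI_Z$ is the ideal of $Z$. For a $\bQ$-divisor $B$, the symbols $B^{=1}$, $B^{<1}$, etc.\ denote the parts with the indicated coefficients, and $\{B\}=B-\lfloor B\rfloor$.

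\subsection{KSBA stable family}

A projective pair is \emph{KSBA stable} if it is semi log canonical (slc) with ample log canonical divisor. Stable families over normal varieties are understood as in \cite[4.7]{Kol23}. We collect the facts that we use.

\begin{theorem}\label{t-known}
Let $f:(X,\Delta)\to T$ be a stable family of relative dimension $n$ over a normal projective variety, and put $K=K_{X/T}+\Delta$.
\begin{enumerate}
\item $K$ is nef \cite{Fuj18,PX17}.
\item $\lambda_{\CM}=f_*(K^{n+1})$ is ample if the moduli map is finite, and big if $f$ has maximal variation \cite{PX17}.
\item If $q\Delta$ is integral, then $\sE_q$ is locally free and commutes with base change to normal varieties \cite[Section 3]{CPT25}.
\end{enumerate}
\end{theorem}

\subsection{Strata and cusp forms}

Let $(X,\Delta)$ be a projective slc pair, with normalization $(X^\nu,\Delta^\nu)$, where $\Delta^\nu$ includes the conductor. A \emph{stratum} of $(X,\Delta)$ is an irreducible component of $X$ or the image of an lc center of $(X^\nu,\Delta^\nu)$. For a stratum $W$, let $\partial W$ be the union of the strata strictly contained in $W$.

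\begin{theorem}[{\cite[Theorem 1.2]{Fuj14}, \cite[Chapter 6]{Fuj17}}]\label{t-qlog}
With this notation the following hold.
\begin{enumerate}
\item An intersection of strata is a union of strata. Every union of strata is seminormal, and each $W\setminus\partial W$ is normal.
\item Let $f:X\to T$ be projective, and let $M$ be a line bundle such that $M-(K_X+\Delta)$ is $f$-ample. Then $R^if_*(M\otimes\sI_Z)=0$ for all $i>0$ and every union $Z$ of strata.
\end{enumerate}
\end{theorem}

Suppose that $q\Delta$ is integral. The divisor $q(K_X+\Delta)$ need not be Cartier. We say that a local section $s$ of $\sO_X(q(K_X+\Delta))$ \emph{vanishes on} a closed set $Z$ if $s^m$, viewed as a section of a line bundle for sufficiently divisible $m$, vanishes on $Z$.

\begin{definition}
Let $W$ be a stratum of a stable pair $(X,\Delta)$. The space of \emph{cusp forms of weight $q$ on $W$} is the space of global sections of $\sO_X(q(K_X+\Delta))$ that vanish on $\partial W$, modulo those that vanish on $W$. Thus $W$ is $q$-cuspidal if this space is nonzero.
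\end{definition}

If $f:(X,\Delta)\to T$ is a stable family over a smooth curve, then $(X,\Delta+X_t)$ is slc for all $t$. Hence all strata of $(X,\Delta)$ dominate $T$. For a union $Z$ of strata let $\sE_q(-Z)\subset\sE_q$ be the subbundle of sections vanishing on $Z$, and put
$$\sS_q(W)=\sE_q(-\partial W)/\sE_q(-W).$$

\begin{definition}\label{d-split}
A stable family over a smooth projective variety $T$ is \emph{split} if the strata of the geometric generic fiber are defined over $\mathbb C(T)$ and their closures in $X$ are flat over $T$. For such a closure $W$, of relative dimension $w$, we put
$$\lambda_{\CM}(W)=f_*\big((K_{X/T}+\Delta)^{w+1}\cdot W\big).$$
\end{definition}

Every stable family over a normal projective variety becomes split after an alteration of the base: take a finite cover, flatten, and resolve. By flatness $\lambda_{\CM}(W)$ commutes with restriction to curves, so it is nef by Theorem \ref{t-known}(1). The sum of $\lambda_{\CM}(W)$ over the irreducible components $W$ is $\lambda_{\CM}$.

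\subsection{Sources of strata}

Throughout this subsection $(X,\Delta)$ is a projective slc pair. For a stratum $W$, let $\sJ_W$ be the push forward to $X$ of the ideal of the preimage of $\partial W$ in the normalization $W^\nu$.

\begin{lemma}\label{l-graded}
Let $W_1,\dots,W_k$ be distinct strata of the same dimension. Let $Z$ be a union of strata that contains every $\partial W_i$ and no $W_i$, and put $Z'=Z\cup W_1\cup\dots\cup W_k$. Then restriction gives an isomorphism
$$\sI_Z/\sI_{Z'}\cong\bigoplus_i\sJ_{W_i}.$$
\end{lemma}

\begin{proof}
The left side consists of the functions on $Z'$ that vanish on $Z$, so it injects into the right side. By Theorem \ref{t-qlog}(1), $Z'\setminus Z$ is the disjoint union of the normal varieties $W_i\setminus\partial W_i$. A section of the right side, extended by zero on the other components, is therefore a regular function on the normalization of $Z'$ that is constant on the fibers over $Z'$. Since $Z'$ is seminormal, it descends to $Z'$.
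\end{proof}

Let $Y\to X^\nu$ be any projective log resolution of $(X^\nu,\Delta^\nu)$, and let $K_Y+B_Y$ be the pull back of $K_X+\Delta$. Consider the components of $Y$ and the strata of $B_Y^{=1}$. Among those whose image in $X$ is $W$, choose a minimal one, $S$. Write $\sigma:S\to W$ for the induced map, and $K_S+B=(K_Y+B_Y)|_S$. Then $S$ is smooth, and $B$ has simple normal crossing support and coefficients at most $1$.

\begin{lemma}\label{l-source}
The sheaf $\sJ_W$ is a direct summand of $\sigma_*\sO_S(\lceil-B\rceil)$.
\end{lemma}

\begin{proof}
Let $S\to W^+\to W$ be the Stein factorization, and let $\Sigma\subset W^+$ be the image of $B^{=1}$.

\emph{Step 1: $\sigma_*\sO_S(\lceil -B\rceil)$ is the push forward of $\sI_\Sigma\subset\sO_{W^+}$.}
Over $X^\nu$, the divisor $K_Y+B_Y^{>0}$ is $\bQ$-linearly equivalent to the effective exceptional divisor $-B_Y^{<0}$. An MMP with scaling contracts this divisor \cite[Theorem 3.4]{Bir12}, and ends with a crepant dlt model $Y^{\rm m}\to X^\nu$. The MMP is an isomorphism at the generic point of $S$. So $(S,B)$ is crepant birational over $W$ to a dlt stratum $(S^{\rm m},B^{\rm m})$ of $Y^{\rm m}$, with $B^{\rm m}\ge0$.

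Let $\phi$ be a section of $\sO_S(\lceil-B^{<1}\rceil)$ over an open subset of $W$. Then $B-\operatorname{div}\phi\le B^{=1}+\{B\}$. Let $E$ be a prime divisor of $S^{\rm m}$, with coefficient $b\ge0$ in $B^{\rm m}$. If $E$ is an lc place of $(S,B^{=1}+\{B\})$, its center on $S$ is a stratum of $B^{=1}$, and $\phi$ is regular at the generic point of this center. Otherwise $1-b+\operatorname{ord}_E\phi>0$. In both cases $\operatorname{ord}_E\phi\ge0$. Hence $\phi$ comes from a regular function on $W^+$. The claim follows, as $\lceil-B\rceil=\lceil-B^{<1}\rceil-B^{=1}$.

\emph{Step 2: $\Sigma$ is the preimage of $\partial W$.}
We use \cite[Corollary 4.42]{Kol13}. It concerns the Stein factorization $V\to V^+\to X^\nu$ of a stratum $V$ of $Y^{\rm m}$. Call the images in $V^+$ of the strata of $V$ the strata of $V^+$. The corollary says that they map onto strata of $X^\nu$, and that every component of the preimage of a stratum of $X^\nu$ is a stratum of $V^+$. In particular, the smallest dimension of a stratum through a point is the same for a point of $V^+$ and for its image in $X^\nu$.

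Apply this first to the normalization of the conductor. Its gluing involution preserves the different, and generates the equivalence relation whose classes are the fibers of $X^\nu\to X$ \cite[5.3 and 5.12]{Kol13}. So the smallest dimension of a stratum through a point is also the same for a point of $X^\nu$ and for its image in $X$.

Now take $V=S^{\rm m}$. We find that a point of $W^+$ lies on a stratum of dimension less than $\dim W$ exactly when its image in $X$ does, that is, when its image lies in $\partial W$. By the minimality of $S$, the union of these strata of $W^+$ is $\Sigma$.

\emph{Step 3.} The map $W^+\to W^\nu$ is a finite surjection of normal varieties. By Step 2 its normalized trace sends $\sI_\Sigma$ to the ideal of the preimage of $\partial W$. This splits the inclusion $\sJ_W\subset\sigma_*\sO_S(\lceil-B\rceil)$.
\end{proof}

\subsection{Positivity of push forwards}

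The next two lemmas are standard (cf.\ \cite[Chapters 2 and 5]{Vie95}).

\begin{lemma}\label{l-fujita}
Let $h:S\to T$ be a surjection from a smooth projective variety to a smooth curve. Let $L$ be a line bundle with $L\sim_\bQ K_{S/T}+\Theta+h^*A$, where $A$ is a $\bQ$-divisor on $T$, $\Theta\ge0$, and $(S_t,\Theta_t)$ is klt for general $t$. If $h_*L\neq0$, then $\mu_{\min}(h_*L)\ge\deg A$.
\end{lemma}

\begin{proof}
After a finite base change branched only at general points, $A$ is $\bQ$-linearly equivalent to an integral divisor. Twisting, we may assume $A=0$. Let $\rho:S'\to S$ be a log resolution of $\Theta$, and put $L'=\rho^*L+K_{S'/S}-\lfloor\rho^*\Theta\rfloor$. By the klt assumption, $(h\rho)_*L'$ is a subsheaf of $h_*L$ of full rank. Since $L'\sim_\bQ K_{S'/T}+\{\rho^*\Theta\}$, this subsheaf is a direct summand of the push forward of the relative canonical bundle of a resolved cyclic cover. It is nef by Fujita's theorem \cite{Fuj78}, and hence so is $h_*L$.
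\end{proof}

\begin{lemma}\label{l-lct}
Let $V$ be a smooth projective variety of dimension $r>0$ with a very ample divisor $H$. Let $\Theta$ be a simple normal crossing divisor with coefficients in $[0,1-\epsilon]$, where $0<\epsilon<1$. If $\Gamma\ge0$ satisfies $\Gamma\cdot H^{r-1}\le e$, then $(V,\Theta+c\Gamma)$ is klt for $0\le c<\epsilon/e$.
\end{lemma}

\begin{proof}
The divisor $\Gamma/e$ has multiplicity at most $1$ at every point, so $(V,\Gamma/e)$ is lc. The pair $(V,\Theta/(1-\epsilon))$ is lc too. By convexity $(V,\Theta+\epsilon\Gamma/e)$ is lc. As $(V,\Theta)$ is klt, the lemma follows.
\end{proof}

\section{Proof of Main Theorems}

We first bound the slopes of cusp forms with values in an adjoint line bundle. A covering construction then reduces Theorem \ref{t-curve} to this case.

\subsection{Cartier case}

\begin{proposition}\label{p-cartier}
Let $(X,\Delta)$ be a projective slc pair, and let $f:X\to T$ be a morphism to a smooth projective curve, with fiber class $F$. Let $N$ be a nef and $f$-ample $\bQ$-line bundle, and let $M\sim_\bQ K_{X/T}+\Delta+N$ be a line bundle. Let $W$ be a stratum of dimension $w+1$ dominating $T$, and let $\sigma:(S,B)\to W$ be as in Lemma \ref{l-source}. Assume that the rational number $c\in(0,1)$ has the following property:
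\begin{itemize}
\item[$(*)$] for general $t\in T$ and every effective $\Gamma_t\sim_\bQ\sigma^*N|_{S_t}$, the pair $(S_t,\{B\}|_{S_t}+c\Gamma_t)$ is klt.
\end{itemize}
If $f_*(M\otimes\sJ_W)\ne0$, then
$$\mu_{\min}\big(f_*(M\otimes\sJ_W)\big)\ge c\mu,\qquad\text{where}\quad \mu=\frac{N^{w+1}\cdot W}{(w+1)\,N^w\cdot F\cdot W}.$$
\end{proposition}

\begin{proof}
Let $A$ be a $\bQ$-divisor on $T$ of degree $a<\mu$. The class $N-f^*A$ is big on $W$. Indeed, it is ample if $a<0$, and if $a\ge0$ this is Siu's inequality \cite[Theorem 2.2.15]{Laz04}. So there is an effective $\Gamma\sim_\bQ\sigma^*(N-f^*A)$.

Let $A'$ be a $\bQ$-divisor on $T$ of degree $\epsilon>0$. Then $(1-c)N+f^*A'$ is ample, and its pull back to $S$ is semiample. Choose a general effective $\bQ$-divisor $\Theta'$ with small coefficients in the class of this pull back. Writing $h=f\circ\sigma$, we have
$$\sigma^*M+\lceil-B\rceil\ \sim_\bQ\ K_{S/T}+\{B\}+c\Gamma+\Theta'+h^*(cA-A').$$
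By $(*)$ and Bertini's theorem, the boundary $\{B\}+c\Gamma+\Theta'$ is klt on the general fiber of $h$. Lemma \ref{l-fujita} shows that all slopes of $h_*\sO_S(\sigma^*M+\lceil-B\rceil)$ are at least $ca-\epsilon$. By Lemma \ref{l-source} and the projection formula, $f_*(M\otimes\sJ_W)$ is a direct summand of this bundle. Now let $a\to\mu$ and $\epsilon\to0$.
\end{proof}

By Lemma \ref{l-lct}, a number $c$ with property $(*)$ always exists.

\subsection{General case}

We use the notation of Theorem \ref{t-curve}, and write $n$ for the relative dimension. We begin with the upper bound.

\begin{lemma}\label{l-upper}
For every stratum $W$, all slopes of $\sE_q/\sE_q(-W)$ are at most $q\,d(W)/v(W)$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the maximal destabilizing subbundle of this quotient, and let $\mu$ be its slope. For sufficiently divisible $m$, multiplication of sections defines a map
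$$\operatorname{Sym}^m\mathcal G\to f_*\sO_W(mqK).$$
It is nonzero, because $s^m|_W\neq0$ for every nonzero local section $s$ of $\mathcal G$. Its source is semistable of slope $m\mu$, so it becomes globally generated after a twist of degree $-m\mu+O(1)$. Hence $mqK-(m\mu-O(1))F$ is numerically equivalent to an effective divisor on $W$. Since $K$ is nef, intersecting with $K^w$ and letting $m\to\infty$ gives $q\,d(W)\ge\mu\,v(W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-curve}]
\emph{Step 1: a cover.} Choose a Cartier divisor $A$ on $X$ and an integer $m$ such that, for the Weil divisor $P=qK+A$, the multiple $mP$ is Cartier and base point free. Let $H_1,\dots,H_{n+2}\in|mP|$ be general. They have no common point, since $\dim X=n+1$. Their equations define a finite cover
$$p:X'=\operatorname{Spec}_X\bigoplus_{0\le j_1,\dots,j_{n+2}<m}\sO_X\big(-(j_1+\dots+j_{n+2})P\big)\longrightarrow X$$
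with group $G=(\mathbb Z/m)^{n+2}$. The scheme $X'$ is $S_2$, and in codimension one $p$ is branched only along the $H_i$. So $X'$ is demi-normal. Write $p^*H_i=mH_i'$ and $\Delta'=p^*\Delta$. Then
$$K_{X'}+\Delta'=p^*\Big(K_X+\Delta+\sum_i\big(1-\tfrac1m\big)H_i\Big).$$
By Bertini's theorem and \cite[Proposition 5.20]{KM98}, $(X',\Delta')$ is slc, and its strata are the components of the preimages of the strata of $(X,\Delta)$. None of them lies in any $H_i'$.

We have $p^*P\sim H_i'$ for all $i$, and the $H'_i$ have no common point. So $p^*P$ and the $H'_i$ are Cartier. Therefore
$$M=\sO_{X'}\Big(p^*(qK)+(m-1)\sum_iH_i'\Big)$$
is a $G$-linearized line bundle. It satisfies
$$(p_*M)^G=\sO_X(qK),\qquad M\sim_\bQ K_{X'/T}+\Delta'+N,\qquad N=(q-1)p^*K.$$
Put $f'=f\circ p$. As $q\ge2$, the class $N$ is nef and $f'$-ample. Since the $H_i'$ contain no strata, for every union $Z$ of strata of $X$ we have
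\begin{equation}\label{e-inv}
\sE_q(-Z)=f'_*\big(M\otimes\sI_{p^{-1}(Z)}\big)^G .
\end{equation}

\emph{Step 2: the filtration.} Let $Z$ be a union of strata that contains $\partial W$ but not $W$. Apply Lemma \ref{l-graded} and Theorem \ref{t-qlog}(2) on $X'$, and take invariants. By \eqref{e-inv} we obtain
\begin{equation}\label{e-piece}
\sE_q(-Z)/\sE_q(-(Z\cup W))\ \cong\ \Big(\bigoplus_{W'}f'_*(M\otimes\sJ_{W'})\Big)^G,
\end{equation}
where $W'$ runs through the components of $p^{-1}(W)$. The right side does not depend on $Z$. Taking $Z=\partial W$, we see that it is $\sS_q(W)$.

Now list the strata as $W_1,\dots,W_r$ in any order in which each stratum comes after those that it strictly contains. By \eqref{e-piece}, the subbundles $\sE_q(-(W_1\cup\dots\cup W_j))$ form a filtration of $\sE_q$ with graded pieces $\sS_q(W_j)$.

\emph{Step 3: the slopes.} The upper bound follows from Lemma \ref{l-upper}, because $\sS_q(W)\subset\sE_q/\sE_q(-W)$. By \eqref{e-piece}, $\sS_q(W)$ is a direct summand of $\bigoplus_{W'} f'_*(M\otimes\sJ_{W'})$. For each $W'$ the projection formula gives
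$$\frac{N^{w+1}\cdot W'}{(w+1)\,N^w\cdot p^*F\cdot W'}=\frac{(q-1)\,d(W)}{(w+1)\,v(W)}.$$
So the lower bound follows from Proposition \ref{p-cartier}.

\emph{Step 4: uniformity.} Let now $T$ be a normal projective variety. Fix $A$ and $m$ on the total space over $T$, and put $\Pi=|mP|^{n+2}$. Form the cover of Step 1 over the generic point of $T\times\Pi$, and choose a log resolution of its normalization. Over a dense open subset $V\subset T\times\Pi$ this spreads out to a simultaneous projective log resolution of the normalized covers of the fibers.

Only finitely many boundary coefficients occur in this family. The degrees of $N$ on the strata of its fibers, taken with respect to a relatively very ample divisor, are bounded. By Lemma \ref{l-lct}, one number $c$ satisfies the klt condition of $(*)$ for all strata of all fibers over $V$.

Let $U\subset T$ be the image of $V$, and let $C\to T$ be a smooth projective curve meeting $U$. For general $H=(H_i)\in\Pi$, the construction of Step 1 applies to the family over $C$, and $C\times\{H\}$ meets $V$. We thus have a log resolution of the normalized cover over a dense open subset of $C$. Extend it to a projective log resolution over $C$. Lemma \ref{l-source} allows any log resolution, so we may use this one in Step 3, with the constant $c$.
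\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Let $U$ be as in Theorem \ref{t-curve}. After shrinking $U$, the strata of $X_t$ for $t\in U$ are the fibers $W_t$ of the subvarieties $W$ of Definition \ref{d-split}, and the dimension of the space of cusp forms on $W_t$ is independent of $t$.

Let $C\to T$ be a smooth projective curve meeting $U$. The strata of the family over $C$ are the $W_C$. By flatness, $d(W_C)=\lambda_{\CM}(W)\cdot C$, and $v(W_C)$ does not depend on $C$. The rank of $\sS_q(W_C)$ does not depend on $C$ either, and it is positive exactly when $W$ is $q$-cuspidal. By Theorems \ref{t-known}(3) and \ref{t-curve},
$$\lambda_q\cdot C=\sum_W\deg\sS_q(W_C),$$
and there is $c'>0$, independent of $C$, such that
$$c'\,\Lambda_q\cdot C\ \le\ \lambda_q\cdot C\ \le\ \frac1{c'}\,\Lambda_q\cdot C.$$
A class that is nonnegative on all curves meeting $U$ is pseudo-effective \cite{BDPP13}. This proves the first assertion.

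For the second, let $L_1,L_2$ be nef with $L_1-c'L_2$ pseudo-effective, and let $H$ be ample. Replacing one factor at a time gives
$$L_1^k\cdot H^{\dim T-k}\ \ge\ c'^{\,k}\,L_2^k\cdot H^{\dim T-k}.$$
We apply this to the nef classes $\lambda_q$ and $\Lambda_q$, in both orders.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-ample}]
Bigness can be checked after an alteration, so in (1) we may assume that the family is split. The sum defining $\Lambda_q$ then includes all irreducible components, and its other terms are nef. Hence $\Lambda_q-\lambda_{\CM}$ is nef, and $\Lambda_q$ is big by Theorem \ref{t-known}(2). By Theorem \ref{t-main}, $\lambda_q$ is big.

For (2), apply (1) to the normalization of each subvariety of $T$. The nef class $\lambda_q$ is big on all of them, so it is ample by the Nakai--Moishezon criterion. Statement (3) is Example \ref{x-square} below.
\end{proof}

Kov\'acs and Patakfalvi \cite{KP17} observed that $\sE_q$ need not be ample for a non-isotrivial family of lc pairs over a curve. Theorem \ref{t-curve} identifies the part that fails to be ample.

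\begin{corollary}
In the situation of Theorem \ref{t-curve}, let $Z_0$ be the union of the strata $W$ with $d(W)=0$. Then $\sE_q(-Z_0)$ is ample or zero, and $\sE_q/\sE_q(-Z_0)$ is semistable of degree zero. In particular:
\begin{enumerate}
\item a nonzero $\sE_q$ is ample if and only if $d(W)>0$ for every $W$ with $\sS_q(W)\neq0$;
\item $\deg\lambda_q>0$ if and only if $d(W)>0$ for some $W$ with $\sS_q(W)\ne0$.
\end{enumerate}
\end{corollary}

\begin{proof}
We first show that $d(W')=0$ for every stratum $W'$ contained in a stratum $W$ with $d(W)=0$. Take $q'$ so large and divisible that $\sS_{q'}(W')\ne0$. The bundle $\sE_{q'}/\sE_{q'}(-W)$ is filtered by the nef bundles $\sS_{q'}(W'')$ with $W''\sub W$, and its degree is at most zero by Lemma \ref{l-upper}. So $\deg\sS_{q'}(W')=0$, and the lower bound of Theorem \ref{t-curve} gives $d(W')=0$.

We may therefore begin the list in Step 2 of the proof of Theorem \ref{t-curve} with the strata in $Z_0$. Their bundles of cusp forms have all slopes equal to zero. The remaining graded pieces are ample or zero.
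\end{proof}

\subsection{An example}

The following family is the one of stable toric pairs attached to the unit square (see \cite{Ale02}).

\begin{example}\label{x-square}
Fix $q\ge2$. In $\bP^3\times\bP^1$ consider
$$X=\{t_0z_0z_3=t_1z_1z_2\},\qquad D=\{z_0z_3=z_1z_2=0\},$$
and let $H\subset X$ be cut out by $z_0+z_1+z_2+z_3$. Let $f:X\to\bP^1$ be the projection, and put $\Delta=D+\frac1qH$.

The divisor $D$ is the zero locus of the section $z_0z_3/t_1=z_1z_2/t_0$ of $\sO_X(2,-1)$. By adjunction $\omega_{X/\bP^1}\cong\sO_X(-2,1)$. Hence
$$\sO_X\big(q(K_{X/\bP^1}+\Delta)\big)\cong\sO_X(1,0).$$

If $t_0t_1\ne0$, then $X_t$ is a smooth quadric and $D_t$ is a quadrilateral of lines. The curve $H_t$ is a reduced conic that misses the four vertices and meets each line transversally. If $t_0t_1=0$, then $X_t$ is a union of two planes. On each plane the double line and $D_t$ form the coordinate triangle, and $H_t$ is a line missing its vertices. So all fibers are slc, and $f$ is a stable family with log smooth general fiber.

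The family has both irreducible and reducible fibers, so its moduli map is nonconstant, and hence finite. In fact $\deg\lambda_{\CM}=1/q^3$. On the other hand
$$\sE_q\cong\sO_{\bP^1}^{\oplus4},$$
so $\sE_q\neq0$ and $\lambda_q$ is trivial. This agrees with Theorem \ref{t-main}: the only $q$-cuspidal strata of a general fiber are the four vertices, and their CM classes vanish.
\end{example}

\end{document}
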